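\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}
\title[A short proof of stability for the IPM equation]{A short proof of asymptotic stability for the inviscid incompressible porous medium equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of Elgindi's theorems on the asymptotic stability of the linearly stratified state of the 2D inviscid incompressible porous medium equation (IPM), on the plane and on the torus. The proof rests on a bound for the whole non-linear term by the vertical velocity, with no loss of derivatives on that factor. On the torus, this bound makes the $H^3$ norm of the velocity a Lyapunov functional, and no second linearization is needed. On the plane, one pointwise estimate in Fourier space gives all three decay rates. We also show that one endpoint of the original statement, the $H^3$ rates for $W^{4,1}$ data, fails by a logarithm, and we prove its sharp replacement.
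\end{abstract}

\maketitle

\section{Introduction}

A fluid in a porous medium is at rest when its density depends only on depth. If the heavier fluid lies below, one expects small disturbances to die out, even though the density is merely transported. The damping responsible for this is only partial. On the plane it is very slow, and on the torus it leaves infinitely many modes untouched. Elgindi \cite{E} showed that it is nevertheless enough to stabilize the linear density profile in both settings.

Our aim is to prove these two theorems in as few and as elementary steps as possible. Beyond local well-posedness, we use only integration by parts, H\"older's inequality, basic Sobolev inequalities and Duhamel's formula.

\subsection{The inviscid IPM equation}

With gravity pointing in the direction of increasing $y$, the IPM system is
\[
\partial_t\rho+u\cdot\nabla\rho=0,\qquad u=-\nabla p+(0,\rho),\qquad \operatorname{div}u=0 .
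\]
We write $\rho=y+\theta$, where $\theta$ is a function on $\R^2$ or on $\T^2=(\R/2\pi\Z)^2$. The perturbation solves
\begin{equation}\label{ipm}
\partial_t\theta+u_2+N=0,\qquad N:=u\cdot\nabla\theta,\qquad
\hat u(\xi)=\frac{(-\xi_1\xi_2,\ \xi_1^2)}{|\xi|^2}\,\hat\theta(\xi),
\end{equation}
with $\hat u(0)=0$ on the torus. In terms of Riesz transforms, $u_1=R_1R_2\theta$ and $u_2=A\theta$, where $A=-R_1^2$ has the symbol
\[
a(\xi):=\xi_1^2/|\xi|^2\in[0,1],\qquad a(0):=0 .
\]
The linearized flow is $e^{-tA}$.

\subsection{The main results}

To record the three decay rates on the plane together, we set, for a time-dependent function $f$,
\[
Q_\sigma[f](t):=(1+t)^{\frac14}\|f\|_{H^\sigma}+(1+t)^{\frac34}\|R_1R_2f\|_{H^\sigma}+(1+t)^{\frac54}\|Af\|_{H^\sigma}.
\]
For $f=\theta$ the three norms are those of $\theta$, $u_1$ and $u_2$. We write $\jb{\xi}=(1+|\xi|^2)^{1/2}$.

\begin{thm}[Main result on $\R^2$]\label{plane}
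There is $\epsilon_0\in(0,1)$ such that, if
\begin{equation}\label{data}
\|\theta_0\|_{W^{4,1}}+\|\theta_0\|_{H^{20}}\le\epsilon\le\epsilon_0,
\end{equation}
then the solution of \eqref{ipm} is global, $\|\theta(t)\|_{H^{20}}\le2\epsilon$, and the following hold for all $t\ge0$.
\begin{enumerate}
\item $Q_\sigma[\theta]\lesssim_\sigma\epsilon$ for every $\sigma<3$, and $Q_3[\theta]\lesssim\epsilon\sqrt{\log(2+t)}$.
\item $Q_3[\theta-e^{-tA}\theta_0]\lesssim\epsilon^2$.
\item If also $\|\theta_0\|_{W^{5,1}}\le\epsilon$, or only $|\hat\theta_0(\xi)|\lesssim\epsilon\jb{\xi}^{-\kappa}$ for some $\kappa>4$, then
\[
\|\theta\|_{H^3}\lesssim\frac{\epsilon}{(1+t)^{1/4}},\qquad
\|u_1\|_{H^3}\lesssim\frac{\epsilon}{(1+t)^{3/4}},\qquad
\|u_2\|_{H^3}\lesssim\frac{\epsilon}{(1+t)^{5/4}},
\]
with constants that may depend on $\kappa$.
\end{enumerate}
\end{thm}

\begin{thm}[Main result on $\T^2$]\label{torus}
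Let $m\ge5$ be an integer. There is $\epsilon_0>0$ such that, if $\|\theta_0\|_{H^m}\le\epsilon\le\epsilon_0$, then the solution of \eqref{ipm} is global and, for all $t\ge0$,
\begin{enumerate}
\item $\|\theta(t)\|_{H^m}\le2\epsilon$,
\item $\|u(t)\|_{H^3}\lesssim\epsilon(1+t)^{-(m-2)/2}$.
\end{enumerate}
Moreover, $\theta(t)$ converges in $H^3$ to a function of $y$ alone as $t\to\infty$.
\end{thm}

\begin{rema}\label{compare}
The hypotheses in \cite{E} are stated in $H^s$ with $s\ge20$, and these imply ours with $m=20$. Thus Theorem \ref{torus} contains \cite[Theorem 1.4]{E}, with $t^{-9}$ in place of $t^{-5/2}$.

On the plane, \cite[Theorem 1.3]{E} asserts the three bounds in (3) for data that are small in $W^{4,1}\cap H^s$ only. \emph{In that exact form the statement is false.} Proposition \ref{sharp} shows that the logarithm in (1) is attained, for every $s\geq 20$. By (2), the defect lies entirely in the linear flow. By (1) and (3), it disappears after an arbitrarily small change in either of the indices $3$ and $4$. Theorem \ref{plane} is the original statement with this one necessary correction. The proof in \cite{E} itself calls on $W^{5,1}$ data, in its Proposition 3.4.
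\end{rema}

\subsection{Comparison with other results}

On the plane, the proof in \cite{E} uses two families of linear estimates, a coupled bootstrap for the density in $H^5$ and for $u_2$ in $H^{10}$, and a further Duhamel estimate to reach an integrable rate. On the torus, it splits off the horizontal mean, linearizes a second time around that mean, and proves decay for the resulting variable-coefficient operator. Castro, C\'ordoba and Lear \cite{CCL} extended the result to a channel.

Later work has mainly lowered the regularity. Bianchini, Crin-Barat and Paicu \cite{BCP} reached $s>3$ on the plane by anisotropic Littlewood--Paley theory. Jo and Kim \cite{JK} reached $s>3$ on both of our domains. They first bound $u_2$ in $L^1_tW^{1,\infty}$ by integrating Duhamel's formula in Fourier space, and then prove decay separately. The rate in Theorem \ref{torus} is due to them. Park \cite{P} and Bianchini, Jo, Park and Wang \cite{BJPW} treated the channel and the cylinder by comparing the potential energy with that of the rearranged density.

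The threshold $s>2$ on the plane was reached very recently in two papers. Bianchini, Crin-Barat, Shou and Wang \cite{BCSW} use isopycnal coordinates and anisotropic Besov spaces, and for $W^{4,1}$ data they obtain the three rates in $H^2$. Li and Li \cite{LL} use an energy weighted by a power of $\partial_y\rho$, which they estimate by multilinear Fourier expansions. They obtain convergence without a rate.

We do not recover these low-regularity results. For the theorems of \cite{E}, however, none of this machinery is needed. Those theorems assert an integrable decay rate in any case, so it is enough to prove that rate directly.

\subsection{The ideas behind the proofs}

The linear term in \eqref{ipm} is $u_2$, and the non-linear term obeys
\[
\|N\|_{H^k}\lesssim\|\theta\|_{H^{k+2}}\,\|u_2\|_{H^k}.
\]
So at a fixed low level of regularity, $N$ is a small fraction of the damping term at every instant, whether or not $\theta$ decays. On the torus, we test the equation against $u_2$ and find that $\|u\|_{H^3}$ decreases. One application of H\"older's inequality then gives the rate. The undamped modes never have to be separated from the others.

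On the plane, we bootstrap a pointwise bound on $\hat N$. At each frequency the equation is then a scalar linear ODE, and a single estimate for $(1+tA)\theta$ contains all three rates. In both cases the decay of $u_2$ closes the energy inequality.

Several ingredients have been used before. The energy inequality is that of \cite[Lemma 3.1]{E}, and we give a complete proof of it. The Cauchy--Schwarz step in Lemma \ref{basic} appears, on the plane, in the proof of \cite[Proposition 3.3]{E}. Differential inequalities for the potential and kinetic energies, closed by interpolation, are the method of \cite{P,BJPW}. Pointwise bounds on the Fourier transform of the non-linearity are classical in decay problems \cite{S}. Our contribution is to use Lemma \ref{basic} so that the decay proof on each domain becomes a single step, and to settle the endpoint in Remark \ref{compare}.

\subsection{Organization of the paper}

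Section 2 contains two lemmas that hold on both domains. Theorem \ref{plane} is proved in Section 3 and Theorem \ref{torus} in Section 4. The appendix gives the counterexample at the endpoint and is not used in the proofs.

\section{The non-linear term and the energy inequality}

We write $\|f\|_k=\|\jb{\nabla}^kf\|_{L^2}$ for the $H^k$ norm and $(\cdot,\cdot)_k$ for its inner product, omitting the index of the inner product when $k=0$. For an integer $m$, we have $\|f\|_m^2=\sum_{|\alpha|\le m}c_\alpha\|\partial^\alpha f\|_0^2$ with constants $c_\alpha>0$. On the plane we also use
\[
[f]_k:=\sup_\xi\,\jb{\xi}^k|\hat f(\xi)|,
\]
so that $[f]_k\lesssim\|f\|_{W^{k,1}}$ for integers $k\geq0$.

We take the standard local theory for granted; see \cite{CGO} and \cite[Section 3]{JK}. For $m>2$ and $\theta_0\in H^m$, equation \eqref{ipm} has a unique maximal solution in $C([0,T_*);H^m)\cap C^1([0,T_*);H^{m-1})$, and $T_*=\infty$ if $\|\theta\|_m$ stays bounded. The solution depends continuously on $\theta_0$ and keeps any higher Sobolev regularity of $\theta_0$.

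Darcy's law gives $\hat u_2=a\hat\theta$, $|\hat u|^2=a|\hat\theta|^2$ and $|\xi_1\hat\theta|=|\xi||\hat u|$. Hence, for every $k$,
\begin{equation}\label{darcy}
(u_2,\theta)_k=\|u\|_k^2,\qquad \|\theta_x\|_{k-1}\le\|u\|_k\le\|\theta\|_k .
\end{equation}

\subsection{A basic lemma}

\begin{lemm}\label{basic}
For $k\ge2$ we have $\|N\|_k\lesssim\|u_2\|_k\|\theta\|_{k+2}$. On the plane, $[N]_k$ obeys the same bound.
\end{lemm}

\begin{proof}
Both $\|fg\|_k$ and $[fg]_k$ are $\lesssim\|f\|_k\|g\|_k$. The first bound is the algebra property of $H^k$. The second follows from $\jb{\xi}\lesssim\jb{\eta}\jb{\xi-\eta}$ and the Cauchy--Schwarz inequality in the convolution $\hat f*\hat g$. This settles the term $u_2\theta_y$ of $N$. For the term $u_1\theta_x$, \eqref{darcy} gives
\[
\|u_1\|_k\|\theta_x\|_k\le\|u\|_{k+1}^2=(u_2,\theta)_{k+1}\le\|u_2\|_k\|\theta\|_{k+2}.\qedhere
\]
\end{proof}

\subsection{Energy estimates}

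\begin{lemm}\label{energy}
Let $m\ge3$ be an integer. If $\|\theta\|_m$ is sufficiently small on $[0,T]$, then for $t\le T$,
\[
\|\theta(t)\|_m\le\|\theta_0\|_m\exp\Big(C\int_0^t\|u_2(s)\|_{5/2}\,ds\Big).
\]
\end{lemm}

\begin{proof}
By approximating the data, we may assume that $\theta$ is smooth. Put $E=\|\theta\|_m$ and $U=\|u\|_m$. We use the Sobolev product estimate
\begin{equation}\label{product}
\|\partial^\mu f\,\partial^\nu g\|_0\lesssim\|f\|_{m-1}\|g\|_{m-1},\qquad|\mu|+|\nu|\le m-1 .
\end{equation}
By \eqref{darcy}, Leibniz's rule and $\operatorname{div}u=0$, the quantity $\frac12\frac{d}{dt}E^2+U^2$ is a linear combination of the terms
\[
I=\big(\partial^\beta u_i\,\partial^{\alpha-\beta}\partial_i\theta,\ \partial^\alpha\theta\big),\qquad 0\ne\beta\le\alpha,\quad|\alpha|\le m,\quad i=1,2 .
\]
By \eqref{product}, $|I|\lesssim U\|\partial_i\theta\|_{m-1}\|\partial^\alpha\theta\|_0$. If $i=1$ or $\alpha_1\ge1$, one of the last two factors is at most $\|\theta_x\|_{m-1}\le U$, and so $|I|\lesssim EU^2$. The remaining terms are
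\[
I=\big(h\,\partial_y^ju_2,\ \partial_y^k\theta\big),\qquad h:=\partial_y^{k-j+1}\theta,\qquad1\le j\le k\le m .
\]
If $j=1$, then $|I|\le\|\partial_yu_2\|_{L^\infty}E^2\lesssim\|u_2\|_{5/2}E^2$. If $j\ge2$, put $g=\partial_y^{j-1}u_1$, so that $\partial_y^ju_2=-g_x$. We write $-g_xh=gh_x-(gh)_x$ and integrate the last term by parts, once in $x$ and once in $y$:
\[
I=\big(gh_x,\ \partial_y^k\theta\big)-\big((gh)_y,\ \partial_y^{k-1}\theta_x\big).
\]
Applying \eqref{product} to the pair $\partial_yu_1,\theta_x$ gives $\|gh_x\|_0\lesssim U^2$. Applying it to the pair $\partial_yu_1,\theta_y$ gives $\|(gh)_y\|_0\lesssim UE$. Since $\|\partial_y^{k-1}\theta_x\|_0\le U$, we again have $|I|\lesssim EU^2$. Altogether,
\[
\frac12\frac{d}{dt}E^2+U^2\le CEU^2+C\|u_2\|_{5/2}E^2 .
\]
When $CE\le1$, the first term on the right is absorbed, and Gronwall's inequality applies.
\end{proof}

The values of the $c_\alpha$ play no role here. The bound $2\epsilon$ in the theorems therefore holds equally for the norm with all $c_\alpha=1$.

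\section{The proof of Theorem \ref{plane}}

\subsection{Linear decay on $\R^2$}

\begin{lemm}\label{linear}
Suppose that $\partial_tf+Af=g$ on $[0,T]\times\R^2$, and that for some function $b$,
\[
|\hat f(0,\xi)|+(1+t)^{5/4}|\hat g(t,\xi)|\le b(|\xi|)\qquad\text{for }t\le T .
\]
Then, for every $\sigma$ and $t\le T$,
\[
Q_\sigma[f](t)^2\lesssim\int_0^\infty\jb{r}^{2\sigma}b(r)^2\,r\,dr .
\]
\end{lemm}

\begin{proof}
We apply Duhamel's formula at a fixed frequency and split the integral at $s=t/2$:
\begin{align*}
|\hat f(t,\xi)|&\le b\Big(e^{-ta}+\int_0^te^{-(t-s)a}(1+s)^{-5/4}\,ds\Big)\\
&\lesssim b\Big(e^{-ta/2}+(1+t)^{-5/4}\min\{t,1/a\}\Big).
\end{align*}
Since $(1+ta)\min\{t,1/a\}\le2t$, it follows that
\begin{equation}\label{pointwise}
(1+ta)\,|\hat f(t,\xi)|\lesssim b(|\xi|)\Big(e^{-ta/4}+(1+t)^{-1/4}\Big).
\end{equation}
In polar coordinates $a=\cos^2\varphi$, and $\int_0^{2\pi}e^{-(t/2)\cos^2\varphi}\,d\varphi\lesssim(1+t)^{-1/2}$ because the zeros of $\cos\varphi$ are simple. Squaring \eqref{pointwise} and integrating, we get
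\[
\|(1+tA)f\|_\sigma^2\lesssim(1+t)^{-1/2}\int_0^\infty\jb{r}^{2\sigma}b(r)^2\,r\,dr .
\]
Finally, the symbol of $R_1R_2$ is at most $\sqrt a$ in absolute value, and $1+\sqrt{(1+t)a}+(1+t)a\lesssim1+ta$. Thus $Q_\sigma[f]\lesssim(1+t)^{1/4}\|(1+tA)f\|_\sigma$.
\end{proof}

\subsection{The continuity argument}

Assume \eqref{data}, so that $[\theta_0]_4\lesssim\epsilon$. Suppose that on $[0,T]$,
\begin{equation}\label{boot}
\|\theta(t)\|_{20}\le2\epsilon,\qquad[N(t)]_5\le\epsilon(1+t)^{-5/4}.
\end{equation}
Both left-hand sides are continuous in $t$. For small $\epsilon$ both inequalities are strict at $t=0$, since $[N(0)]_5\lesssim\epsilon^2$ by Lemma \ref{basic}.

Lemma \ref{linear}, with $f=\theta$, $g=-N$ and $b(r)=C\epsilon\jb{r}^{-4}$, gives
\begin{equation}\label{rates}
Q_\sigma[\theta]\lesssim_\sigma\epsilon\qquad\text{on }[0,T],\text{ for every }\sigma<3 .
\end{equation}
We take $\sigma=5/2$. Then $\int_0^T\|u_2\|_{5/2}\,dt\lesssim\epsilon$, so Lemma \ref{energy} yields $\|\theta\|_{20}\le\epsilon e^{C\epsilon}$. Interpolation between $H^{5/2}$ and $H^{20}$ gives
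\begin{align*}
\|u_2\|_5&\le\|u_2\|_{5/2}^{6/7}\,\|u_2\|_{20}^{1/7}\lesssim\epsilon(1+t)^{-30/28},\\
\|\theta\|_{15/2}&\le\|\theta\|_{5/2}^{5/7}\,\|\theta\|_{20}^{2/7}\lesssim\epsilon(1+t)^{-5/28}.
\end{align*}
Hence, by Lemma \ref{basic},
\begin{equation}\label{improved}
[N]_5\lesssim\|u_2\|_5\|\theta\|_7\lesssim\epsilon^2(1+t)^{-5/4}.
\end{equation}
For small $\epsilon$, both bounds in \eqref{boot} have been strictly improved. So they hold on $[0,T_*)$, the solution is global, and \eqref{rates} and \eqref{improved} hold for all time.

\subsection{Finishing the proof}

The $H^3$ bounds now follow from Lemma \ref{linear} with $\sigma=3$.

For (2), take $f=\theta-e^{-tA}\theta_0$. It vanishes at $t=0$, so by \eqref{improved} we may take $b(r)=C\epsilon^2\jb{r}^{-5}$.

For (3), take $f=\theta$ and $b(r)=C\epsilon\jb{r}^{-\min\{\kappa,5\}}$. Data in $W^{5,1}$ correspond to $\kappa=5$.

For the logarithmic bound in (1), fix $t$ and split $\theta$ at the frequency $R=2+t$. For the part with $|\xi|\le R$, take $b(r)=C\epsilon\jb{r}^{-4}\mathbf 1_{r\le R}$, which gives $Q_3\lesssim\epsilon\sqrt{\log R}$. The part with $|\xi|>R$ contributes at most $C(1+t)^{5/4}R^{-17}\|\theta(t)\|_{20}\lesssim\epsilon$. The other bound in (1) is \eqref{rates}. \qed

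\section{Asymptotic stability on the torus}

We prove Theorem \ref{torus}. Suppose that $\|\theta\|_m\le2\epsilon$ on $[0,T]$. Since $m\ge5$, Lemma \ref{basic} gives $\|N\|_3\le\frac12\|u_2\|_3$ for small $\epsilon$. We have $\|u\|_3^2=(A\theta,\theta)_3$ with $A$ self-adjoint, and therefore
\begin{equation}\label{lyapunov}
\frac{d}{dt}\|u\|_3^2=2(u_2,\partial_t\theta)_3=-2\|u_2\|_3^2-2(u_2,N)_3\le-\|u_2\|_3^2 .
\end{equation}

For $\xi\in\Z^2$, either $a=0$ or $a\jb{\xi}^2\ge1$. In both cases,
\[
\jb{\xi}^6a\le\big(\jb{\xi}^6a^2\big)^{\frac{m-2}{m-1}}\big(\jb{\xi}^{2m}\big)^{\frac1{m-1}} .
\]
Multiplying by $|\hat\theta|^2$, summing, and using H\"older's inequality, we obtain
\[
\|u\|_3^{m-1}\le\|u_2\|_3^{m-2}\,\|\theta\|_m\le2\epsilon\,\|u_2\|_3^{m-2}.
\]
Together with \eqref{lyapunov}, this shows that $Z=\|u\|_3^2/(2\epsilon)^2$ satisfies $Z'\le-Z^{1+\frac1{m-2}}$. Since $Z(0)\le1$, integration gives
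\begin{equation}\label{torusrate}
\|u(t)\|_3\le2\epsilon\Big(1+\frac{t}{m-2}\Big)^{-\frac{m-2}{2}}\qquad\text{on }[0,T].
\end{equation}

The exponent $(m-2)/2$ exceeds $1$, so $\int_0^T\|u_2\|_{5/2}\,dt\lesssim\epsilon$. Lemma \ref{energy} now gives $\|\theta\|_m\le\epsilon e^{C\epsilon}<2\epsilon$ on $[0,T]$. By continuity, the solution is global, and both this bound and \eqref{torusrate} hold for all time.

Finally, $\|\partial_t\theta\|_3\le\frac32\|u\|_3$ is integrable in time, so $\theta(t)$ converges in $H^3$. The limit does not depend on $x$, because $\|\theta_x\|_2\le\|u\|_3\to0$. \qed

\section{Appendix: sharpness of the logarithm}

Fix $s\ge20$, and let $X=W^{4,1}\cap H^s(\R^2)$ carry the sum of the two norms. Constants in this section may depend on $s$.

\begin{prop}\label{sharp}
For every large $t$ and every $0<\epsilon\le\epsilon_0$, there is $\theta_0$ with $\|\theta_0\|_X=\epsilon$ such that each of the three terms of $Q_3[\theta](t)$ is $\gtrsim\epsilon\sqrt{\log t}$. Moreover, for each of the three terms there are arbitrarily small $\theta_0\in X$ for which that term is unbounded in time.
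\end{prop}

\begin{proof}
By Theorem \ref{plane}(2), it suffices to prove both claims with $e^{-tA}\theta_0$ in place of $\theta$. The second claim then follows from the first by the uniform boundedness principle.

For the first, put $R=t^{1/(4s)}$ and $\lambda=R/\sqrt t\le1$, and define a real Schwartz function $f$ by
\[
\hat f(\xi)=e^{-\xi_1^2/\lambda^2}\,e^{-\xi_2^2/R^2}\,(1+\xi_2^2)^{-2}.
\]
Up to a constant factor, $f(x,y)=G_\lambda(x)\,(G_R*K)(y)$, where
\[
G_\mu(z)=\mu e^{-\mu^2z^2/4},\qquad K(y)=(1+|y|)e^{-|y|}.
\]
The derivatives of $K$ up to order four are finite measures, and $\|G_\mu^{(j)}\|_{L^1}=C_j\mu^j$. Since $\lambda\le1$, it follows that $\|f\|_{W^{4,1}}\lesssim1$. Also,
\[
\|f\|_s^2\lesssim\lambda R^{2s-7}\le t^{-1/2}R^{2s}=1 .
\]
Thus $\|f\|_X\lesssim1$, uniformly in $t$.

Now consider the sector
\[
S=\Big\{\xi:\ 1\le\xi_2\le R,\quad\frac{\xi_2}{2\sqrt t}\le\xi_1\le\frac{\xi_2}{\sqrt t}\Big\}.
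\]
On $S$ we have $\xi_1\le\lambda$, so $\hat f\gtrsim\xi_2^{-4}$. We also have $a\approx t^{-1}$ and $\xi_1\xi_2/|\xi|^2\approx t^{-1/2}$ there, and in particular $e^{-ta}\gtrsim1$. The square of each of the three terms of $Q_3[e^{-tA}f](t)$ is therefore at least a constant times
\[
t^{1/2}\int_S\xi_2^{6}\,\xi_2^{-8}\,d\xi=\frac12\int_1^R\frac{d\xi_2}{\xi_2}=\frac{\log t}{8s}.
\]
We take $\theta_0=\epsilon f/\|f\|_X$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCP} R. Bianchini, T. Crin-Barat and M. Paicu, \emph{Relaxation approximation and asymptotic stability of stratified solutions to the IPM equation}, Arch. Ration. Mech. Anal. \textbf{248} (2024), Paper No. 2.

\bibitem{BCSW} R. Bianchini, T. Crin-Barat, L.-Y. Shou and S. Wang, \emph{Sharp asymptotic stability of the IPM equation in $\R^2$ via isopycnal coordinates}, arXiv:2611.06241.

\bibitem{BJPW} R. Bianchini, M. J. Jo, J. Park and S. Wang, \emph{Sharp asymptotic stability of the incompressible porous media equation}, arXiv:2505.05165.

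\bibitem{CCL} A. Castro, D. C\'ordoba and D. Lear, \emph{Global existence of quasi-stratified solutions for the confined IPM equation}, Arch. Ration. Mech. Anal. \textbf{232} (2019), 437--471.

\bibitem{CGO} D. C\'ordoba, F. Gancedo and R. Orive, \emph{Analytical behavior of two-dimensional incompressible flow in porous media}, J. Math. Phys. \textbf{48} (2007), 065206.

\bibitem{E} T. M. Elgindi, \emph{On the asymptotic stability of stationary solutions of the inviscid incompressible porous medium equation}, Arch. Ration. Mech. Anal. \textbf{225} (2017), 573--599. Statement numbers refer to the preprint, arXiv:1411.6958.

\bibitem{JK} M. J. Jo and J. Kim, \emph{Quantitative asymptotic stability of the quasi-linearly stratified densities in the IPM equation with the sharp decay rates}, arXiv:2210.11437.

\bibitem{LL} S. Li and Y. Li, \emph{Sharp asymptotic stability of the incompressible porous medium equation on the whole plane}, arXiv:2611.14130.

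\bibitem{P} J. Park, \emph{Stability analysis of the incompressible porous media equation and the Stokes transport system via energy structure}, arXiv:2403.14187.

\bibitem{S} M. E. Schonbek, \emph{$L^2$ decay for weak solutions of the Navier--Stokes equations}, Arch. Ration. Mech. Anal. \textbf{88} (1985), 209--222.

\end{thebibliography}

\end{document}
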